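# The Gromov and Buser eigenvalue bounds from a single geodesic average

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Gromov and Buser lower bounds for Laplace eigenvalues, including the extension by Hassannezhad, Kokarev and Polterovich to the Neumann problem on convex domains. We move each point a fraction of the way towards a random point and apply Bessel's inequality to the resulting averaging operator. The only comparison theorem we quote is Bishop's. As a by-product, Buser's bound holds for smooth domains that are not convex.

## 1. The theorem and its known proofs

Throughout, $M$ is a complete connected Riemannian $n$-manifold with $\mathrm{Ric}\ge-(n-1)\kappa$, where $\kappa\ge0$. The set $\Omega\subset M$ is a precompact domain with Lipschitz boundary. We allow $\Omega=M$ when $M$ is closed. We call $\Omega$ *convex* if any two of its points are joined by some minimizing geodesic of $M$ that lies in $\Omega$. We use the following notation.

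- $|\Omega|$ is the volume of $\Omega$, $D$ is its diameter, and $\omega_n$ is the volume of the Euclidean unit ball.
- $0=\lambda_0<\lambda_1\le\cdots$ are the Neumann eigenvalues of $\Omega$, and $N(\lambda)=\#\{j:\lambda_j<\lambda\}$ for $\lambda>0$.
- $\mathrm{inj}$ is the infimum of the injectivity radii of $M$ at points of $\Omega$.
- $\mathrm{rad}$ is the supremum of those $\rho$ for which every point of $\partial\Omega$ lies on the boundary of a ball $B(z,\rho)\subset\Omega$. It is $\infty$ if $\Omega=M$.

**Theorem** ([HKP, Theorems 1.2.1 and 1.2.6]). *There is $C=C(n)$ such that, if $\Omega$ is convex, then for all $\lambda>0$*
$$
N(\lambda)\le\max\{1,\ C^{1+D\sqrt\kappa}D^n\lambda^{n/2}\}. \tag{G}
$$
*If moreover $\partial\Omega$ is smooth or empty, then*
$$
N(\lambda)\le C|\Omega|\,\big(\lambda^{n/2}+\kappa^{n/2}+\mathrm{inj}^{-n}+\mathrm{rad}^{-n}\big). \tag{B}
$$

Letting $\lambda\downarrow\lambda_k$ gives the usual forms of these bounds. From (G) we get $\lambda_k\ge c(n)^{1+D\sqrt\kappa}D^{-2}k^{2/n}$ for all $k\ge1$. For closed $M$, (B) gives $\lambda_k\ge (k/(3C|M|))^{2/n}$ whenever $k\ge3C|M|\max\{\kappa^{n/2},\mathrm{inj}^{-n}\}$.

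### Earlier proofs

For closed manifolds, (G) is due to Gromov [G] and (B) to Buser [Bu]. Both used isoperimetric inequalities. Several special cases have other proofs.

- Li and Yau [LY2] used heat kernel estimates to prove (G) for $\kappa=0$ and smooth convex boundary.
- Wang and Zhou [WZ] gave a short proof of $\lambda_k\ge c(n,\kappa,D,|M|)k^{2/n}$ for closed manifolds. It combines a gradient estimate for sums of eigenfunctions, volume comparison, and the Li–Yau bound for $\lambda_1$.
- In Euclidean space one can apply the Payne–Weinberger inequality to Voronoi cells, as in [F]. This needs the cells to be convex.

The simplest proof of the full theorem that I know is that of Hassannezhad, Kokarev and Polterovich [HKP]. It derives a local Poincaré inequality from the Cheeger–Colding segment inequality [CC]. It then covers $\Omega$ by small balls and bounds their number and overlap, using a Bishop–Gromov theorem for star-shaped sets. For (B) it also quotes Croke's volume estimate [Cr], which rests on the Berger–Kazdan inequality.

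### What is new

We use the operator
$$
Tu(x)=\text{the average over $y$ of }u(\gamma_{xy}(t)),
$$
where $\gamma_{xy}:[0,1]\to\Omega$ is the minimizing geodesic from $x$ to $y$. For (G), the point $y$ ranges over *all* of $\Omega$, and the small scale comes from $t$ alone. Nothing has to be localized, so there is no covering, no overlap bound, no volume doubling and no local Poincaré inequality.

Both (G) and (B) are cases of one counting inequality, proved in §3. For (B) we also replace Croke's theorem by a second-derivative test (§4). Beyond Bishop's theorem we use only basic facts about geodesics, cut loci and the Neumann spectrum.

Section 5, which is not needed for the theorem, removes the convexity hypothesis from (B).

### Borrowed ideas

Inequality (3) below is a form of the measure contraction property [O, St]. The exchange of endpoints in (4) is the trick behind the segment inequality [CC]. Estimate (5) is a pseudo-Poincaré inequality in the sense of [SC]. Counting eigenvalues by Bessel's inequality is classical; see [LY1].

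Estimates of the type in the Lemma of §4 are known from Riccati methods [Br, DW]. Prolonging geodesics to exploit an injectivity radius bound appears in [AC]. The observation on rolling balls in §4 is from [HKP]. Everything we use from these sources is proved below.

## 2. Bishop's theorem and a change of variables

Let $J_x(\xi)$ be the Jacobian of $\exp_x$ at $\xi$, and put $\sigma(a)=\sinh(a)/a$. Bishop's theorem (see [Ch]) says that $J_x(\xi)/\sigma(\sqrt\kappa|\xi|)^{n-1}$ is nonincreasing along each ray, up to the cut point. Since $1\le\sigma(a)\le e^a$, before the cut point we have
$$
J_x(\xi)\le A\,J_x(t\xi)\qquad(|\xi|\le r,\ 0\le t\le1),\qquad A:=e^{(n-1)r\sqrt\kappa}. \tag{1}
$$
The differential form of the same theorem is $\Delta d_x\le(n-1)\sqrt\kappa\coth(\sqrt\kappa\,d_x)$, where $d_x=d(x,\cdot)$ and the right side means $(n-1)/d_x$ if $\kappa=0$. So, off the cut locus of $x$,
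$$
\Delta (d_x^2)\le 2n\coth 1<\tfrac83n\qquad\text{wherever }\sqrt\kappa\,d_x\le1. \tag{2}
$$

Fix $r>0$. For $x\in\Omega$, let $S_x$ be the set of points $y$ off the cut locus of $x$ such that $d(x,y)\le r$ and the minimizing geodesic $\gamma_{xy}$ lies in $\Omega$. Then $y\in S_x$ if and only if $x\in S_y$. If $\Omega$ is convex, then $S_x=\overline B(x,r)\cap\Omega$ up to a null set.

Write $\exp_x^{-1}y=\gamma_{xy}'(0)$ and $U=\exp_x^{-1}S_x$. For $0<t\le1$ we have $tU\subset U$. Hence (1) and the substitution $\eta=t\xi$ give, for every Borel function $f\ge0$,
$$
\int_{S_x}f(\gamma_{xy}(t))\,dy\ \le\ A\int_U f(\exp_xt\xi)\,J_x(t\xi)\,d\xi\ \le\ At^{-n}\int_{S_x}f. \tag{3}
$$

## 3. The counting inequality and Gromov's bound

**Proposition.** *Suppose that $0<v\le|S_x|\le w$ for all $x\in\Omega$, and put $L=2^{n+2}A\,(w/v)\,r^2\lambda$. Then*
$$
N(\lambda)\le 4A\,\frac{|\Omega|}{v}\,\max\{1,L^{n/2}\}.
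$$

*Proof.* Put $t=\min\{1,L^{-1/2}\}$ and
$$
Tu(x)=\frac1{|S_x|}\int_{S_x}u(\gamma_{xy}(t))\,dy .
$$
Let $u_1,\dots,u_{N(\lambda)}$ be orthonormal eigenfunctions with eigenvalues below $\lambda$. They are smooth inside $\Omega$ and satisfy $\|\nabla u_j\|^2<\lambda$, where $\|\cdot\|$ is the norm of $L^2(\Omega)$.

*Each $Tu_j$ is large.* For $f\ge0$ and $0\le s\le1$ we have
$$
\int_\Omega\int_{S_x}f(\gamma_{xy}(s))\,dy\,dx\ \le\ 2^nA\int_\Omega\int_{S_x}f(y)\,dy\,dx\ \le\ 2^nAw\int_\Omega f. \tag{4}
$$
For $s\ge\frac12$ the first inequality follows from (3). Exchanging $x$ and $y$ replaces $s$ by $1-s$, so it holds for all $s$. The second inequality follows from Fubini's theorem.

By Cauchy–Schwarz,
$$
|u_j(x)-u_j(\gamma_{xy}(t))|^2\le tr^2\int_0^t|\nabla u_j|^2(\gamma_{xy}(s))\,ds .
$$
Average over $y\in S_x$, integrate over $x$, and apply (4). This gives
$$
\|u_j-Tu_j\|^2\le 2^nA\,\frac wv\,t^2r^2\,\|\nabla u_j\|^2\le\frac{t^2L}{4}\le\frac14. \tag{5}
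$$
Therefore $\|Tu_j\|\ge\frac12$.

*Few $Tu_j$ can be large.* By (3), we can write $Tu(x)=\int_\Omega K_xu$ with a probability density $K_x\le At^{-n}/v$. Bessel's inequality gives
$$
\sum_j|Tu_j(x)|^2\le\int_\Omega K_x^2\le At^{-n}/v .
$$
Integrating over $x$ yields $N(\lambda)/4\le At^{-n}|\Omega|/v$. ∎

**Proof of (G).** Take $r=D$. By convexity we may take $v=w=|\Omega|$.

If $L\le1$, then $t=1$ and $Tu_j$ is the mean of $u_j$. This mean is nonzero by (5), so $u_j$ has eigenvalue $0$, and $N(\lambda)=1$. If $L>1$, we apply the Proposition. In both cases
$$
N(\lambda)\le\max\big\{1,\ 4A\,(2^{n+2}AD^2\lambda)^{n/2}\big\},\qquad A=e^{(n-1)D\sqrt\kappa}.\qquad∎
$$

## 4. Buser's bound

For (B) we need to know that $|S_x|$ is comparable to $r^n$ for small $r$. The lower bound comes from the following lemma.

**Lemma.** *Let $\gamma:[-\frac12,\frac32]\to M$ be a minimizing geodesic of speed $\ell$, with $\sqrt\kappa\,\ell\le1$. Then the differential $P$ of $\exp_{\gamma(0)}^{-1}$ at $\gamma(1)$ has norm at most $4n$.*

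*Proof.* Let $p=\gamma(-\frac12)$ and $q=\gamma(\frac32)$. By Cauchy–Schwarz and the triangle inequality,
$$
E(x,y):=d(p,x)^2+\tfrac12d(x,y)^2+d(y,q)^2\ \ge\ \tfrac14d(p,q)^2=\ell^2
$$
on $M\times M$, with equality at $(\gamma(0),\gamma(1))$. The function $E$ is smooth near that point, because the three segments involved are proper parts of a minimizing geodesic. Its Hessian $H$ there is positive semidefinite, and $\operatorname{tr}H\le(1+\frac12+\frac12+1)\cdot\frac83n=8n$ by (2).

Since $\nabla_xE=-2\exp_x^{-1}p-\exp_x^{-1}y$, the off-diagonal block of $H$ is $-P$. So for unit vectors $a\in T_{\gamma(0)}M$ and $b\in T_{\gamma(1)}M$,
$$
0\le H(a+b,a+b)=H(a,a)+H(b,b)-2\langle a,Pb\rangle\le8n-2\langle a,Pb\rangle.\qquad∎
$$

**Proof of (B).** Take
$$
r=\min\{\lambda^{-1/2},\ \kappa^{-1/2},\ \mathrm{inj},\ \mathrm{rad}\},\qquad\rho=r/3.
$$
Then $A\le e^{n-1}$, and (1) with $t=0$ gives $|S_x|\le w:=A\omega_nr^n$.

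*Every $x\in\Omega$ lies in a ball $B(z,\rho)\subset\Omega$.* If $B(x,\rho)\subset\Omega$, take $z=x$. Otherwise let $b$ be a boundary point nearest to $x$. Since $\rho<\mathrm{rad}$, some ball $B(z,\rho)\subset\Omega$ touches $\partial\Omega$ at $b$: shrink a larger one towards $b$. Both $x$ and $z$ have $b$ as a nearest boundary point. So both lie on the inward normal geodesic from $b$, at parameters $d(x,b)\in(0,\rho)$ and $\rho$. Thus $d(x,z)<\rho$.

*This ball has large volume.* For $|\xi|<\rho$, the geodesic $s\mapsto\exp_zs\xi$ on $[-\frac12,\frac32]$ starts in $\Omega$ and is shorter than $\mathrm{inj}$. It is therefore minimizing, and the Lemma gives
$$
J_z(\xi)\ge(4n)^{-n}\qquad(|\xi|<\rho). \tag{6}
$$

By convexity, $S_x$ contains $B(z,\rho)$ up to a null set. Hence $|S_x|\ge v:=\omega_n(r/(12n))^n$. Now $A$, $w/v$ and $r^2\lambda$ are all bounded in terms of $n$, and so is $L$. The Proposition gives $N(\lambda)\le C(n)|\Omega|r^{-n}$, which implies (B). ∎

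This completes the proof of the theorem.

## 5. Buser's bound without convexity

The Proposition does not assume convexity, and §4 used it only once. That use can be avoided.

**Corollary.** *Inequality (B), with a larger $C(n)$, holds for every precompact domain $\Omega\subset M$ with smooth boundary.*

*Proof.* Keep $r$, $\rho$ and $x\in B(z,\rho)\subset\Omega$ as in §4, and put $B'=B(z,\rho/(4n))$. By (6), $|B'|\ge c(n)r^n$. So it suffices to show that $B'\subset S_x$.

Let $p\in\overline B(z,\rho)$ and $y\in B'$, so that $d(p,y)<5\rho/4$. Prolong a minimizing geodesic from $p$ to $y$ by half its length at each end. The result is shorter than $5\rho/2<\mathrm{inj}$. Its endpoint beyond $y$ is within $\rho/4+5\rho/8<\rho$ of $z$, and so lies in $\Omega$. The prolonged geodesic is therefore minimizing.

It follows that $B'$ avoids the cut locus of $p$, and the Lemma gives $\|d\exp_p^{-1}\|\le4n$ on $B'$. Integrating along the radius from $z$ to $y$, we obtain
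$$
|\exp_p^{-1}y-\exp_p^{-1}z|<\rho. \tag{7}
$$

Suppose that $\gamma_{xy}$ reaches the sphere $\{d_z=\rho\}$, and let $p$ be the first point where it does. Then $|\exp_p^{-1}z|=\rho$, so (7) gives $\langle\exp_p^{-1}y,\exp_p^{-1}z\rangle>0$. This says that $d_z$ has negative derivative along $\gamma_{xy}$ at $p$, which is impossible at a first exit. Hence $\gamma_{xy}\subset B(z,\rho)\subset\Omega$, and $y\in S_x$. ∎

Convexity cannot be dropped from (G), as many small balls joined by thin passages show [HKP].

## Appendix. The companion upper bounds

For completeness we also derive the upper bounds of [HKP, Theorems 1.3.5 and 1.3.8]. The argument is the standard one of Cheng and Buser, also followed in [HKP], and I claim no novelty for it.

Let $\sqrt\kappa\rho\le1$, and suppose that $\Omega$ is convex or that $B(x,\rho)\subset\Omega$. Apply (3) with $r=\rho$, $t=\frac12$ and $f$ the indicator of $\overline B(x,\rho/2)$. This gives
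$$
|B(x,\rho)\cap\Omega|\le2^ne^{n-1}|B(x,\rho/2)\cap\Omega|.
$$
So $(\rho-d_x)_+$ has Rayleigh quotient at most $C(n)\rho^{-2}$ on $\Omega$. By min–max, $k+1$ disjoint balls of this kind give $\lambda_k\le C\rho^{-2}$. If they lie in $\Omega$, the same bound holds for the Dirichlet eigenvalue $\nu_k$, indexed from $0$.

*Neumann problem, $\Omega$ convex, $k\ge1$.* Take $\rho=\min\{\kappa^{-1/2},D/(4k)\}$, and space the centres equally along a minimizing segment in $\Omega$ of length $D/2$. This gives
$$
\lambda_k\le C\big(\kappa+(k/D)^2\big).
$$

*Dirichlet problem, $\partial\Omega$ smooth.* Let $\rho\le\min\{\kappa^{-1/2},\mathrm{rad}/2\}$, and take a maximal family of disjoint $\rho$-balls in $\Omega$, say $m$ of them. As in §4, every point of $\Omega$ lies in some $\rho$-ball contained in $\Omega$. By maximality, it is within intrinsic distance $3\rho$ of one of the $m$ centres.

Hence $|\Omega|\le Cm\rho^n$ by (1), and the intrinsic diameter $\bar D$ is at most $6m\rho$ by connectedness. So $m\ge k+1$ as soon as
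$$
\rho\le c(n)\max\big\{\bar D/(k+1),\ (|\Omega|/(k+1))^{1/n}\big\}.
$$
Taking the largest admissible $\rho$ gives
$$
\nu_k\le C\Big(\kappa+\mathrm{rad}^{-2}+\min\Big\{\Big(\frac{k+1}{\bar D}\Big)^2,\ \Big(\frac{k+1}{|\Omega|}\Big)^{2/n}\Big\}\Big).
$$
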